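# Beyond the bipartite case: Clar and Fries numbers of fullerenes in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi-Kovács and Frank proved a min–max theorem for source–sink pairs, which computes the Clar and Fries numbers of a *bipartite* plane graph by network flow. We extend their theorem and use it to go beyond bipartite graphs. We solve a weighted common generalization of the Clar and Fries problems in polynomial time on cubic plane graphs whose non-hexagonal faces have bounded total length. In particular, both numbers can be computed in polynomial time for all fullerenes, which answers a question of Bérczi-Kovács and Bernáth. We also prove that computing the Fries number of a plane graph is NP-hard, even for cubic graphs.

## 1. Introduction

Let $G$ be a simple 2-connected plane graph with $n$ vertices, and let $M$ be a perfect matching. A face is *$M$-alternating* if its boundary edges lie alternately in and outside $M$. A *Fries set* is a set of faces that all alternate for one perfect matching. A *Clar set* is a Fries set of pairwise vertex-disjoint faces. Their maximum sizes are the *Fries number* $\mathrm{Fr}(G)$ and the *Clar number* $\mathrm{Cl}(G)$. A *fullerene* is a 3-connected cubic plane graph whose faces are twelve pentagons and any number of hexagons.

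### Previous results

For bipartite $G$, Abeledo and Atkinson [1] computed both numbers by linear programming. Erdős, Frank and Kun [5] extended the Clar problem to digraphs. Bérczi-Kovács and Frank [3, Theorem 4.1] gave a min–max formula and a flow algorithm covering both problems.

For general plane graphs, Bérczi-Kovács and Bernáth [2] proved that the Clar number is NP-hard. They computed it in time $3^j\,\mathrm{poly}(n)$, where $j$ is the least number of edges whose deletion makes $G$ bipartite. For fullerenes $j=O(\sqrt n)$, and this order is attained [4], so the running time is $2^{O(\sqrt n)}$. They left open whether fullerenes admit a polynomial algorithm. The question is raised again in [3, Section 2.1], which also lists the complexity of the Fries number of plane graphs as open.

Recently, Fiorini, Kober and McFarland [6] solved the independent set problem and related integer programs on embedded graphs with few odd faces. They require a bounded-genus embedding of the constraint graph. The Clar and Fries systems have several variables per face and do not inherit such an embedding from $G$.

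### New results

A *structure* is a triple $(M,C,F)$, where $M$ is a perfect matching, $C$ and $F$ are sets of $M$-alternating faces, and the faces in $C$ are pairwise disjoint.

An instance consists of the following data.

- A simple 2-connected cubic plane graph $G$.
- A set $\Sigma$ of *singular* faces that includes all non-hexagonal faces. The other faces are *regular*. Put $k=|\Sigma|$ and $\kappa=\sum_{f\in\Sigma}|f|$. Euler's formula gives $k\ge1$.
- Rational vertex weights $\alpha$ and $\beta$. Each is either identically zero or takes values in $[1,W]$, and they are not both zero.
- Face weights $a$ and $b$. On a regular face, $a(f)=\sum_{v\in f}\alpha_v$ and $b(f)=\sum_{v\in f}\beta_v$. On singular faces they are arbitrary non-negative rationals.

**Theorem 1.** A structure maximizing $a(C)+b(F)$ can be found in time $n^{O(W\kappa^4)}$ times a polynomial in the bit length of the weights.

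**Corollary 2.** For fullerenes, and more generally for simple 2-connected cubic plane graphs with faces of size at most six, one can do each of the following in polynomial time:

1. find a maximum Clar set;
2. find a maximum Fries set;
3. decide whether some maximum Clar set is contained in a maximum Fries set.

*Proof.* Let $\Sigma$ be the set of non-hexagonal faces, so $\kappa\le60$. Take constant weights $(\alpha,\beta)=(1,0),(0,1),(1,1)$, with $a=6\alpha$ and $b=6\beta$ on all faces. The third optimum equals $6(\mathrm{Cl}+\mathrm{Fr})$ exactly when the answer to (3) is yes. To exclude the outer face, add it to $\Sigma$ with weight zero. ∎

The answer to (3) can be no for fullerenes [8].

Our subroutine is an extension of the theorem of [3] to the joint objective, proved by the method of that paper (Theorem 4). The main new ingredient is a structural result: an optimal structure has only $O(R)$ defects in any flat region of radius $R$ (Theorem 6). The picture of periodic regions separated by chains of defects goes back to Graver [7] and Hartung [8]. Our bound is local and holds at every scale, which is what permits an exact dynamic program.

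The bound on $\kappa$ cannot simply be dropped.

**Theorem 3.** Computing the Fries number, and likewise the Clar number, is NP-hard for simple 2-connected cubic plane graphs.

The exponent in Theorem 1 is very large. We do not settle the more general case of arbitrary plane graphs with a bounded number of odd faces.

## 2. An extension of the source–sink theorem

Let $D=(V,A)$ be a loopless digraph without isolated vertices. Let $A^{\leftrightarrow}$ consist of $A$ and a reversed copy of each arc. Put $c=1$ on $A$ and $c=0$ on the copies.

A reorientation $A'\subseteq A^{\leftrightarrow}$ is *dicut-equivalent* to $A$ if it arises by reversing disjoint directed cuts. Equivalently [3, Claim 3.1], there is $\pi:V\to\mathbb Z$ with $\pi(v)-\pi(u)\in\{0,1\}$ for all $uv\in A$, and exactly the arcs with difference 1 are reversed.

A *marked reorientation* consists of such an $A'$, sets $C_o,F_o$ of its sources, and sets $C_i,F_i$ of its sinks, with $C_o\cup C_i$ stable. A vector on $A^{\leftrightarrow}$ *out-covers* a vertex weighting $w$ if its sum over the arcs leaving each $v$ is at least $w(v)$. *In-covers* are defined using entering arcs.

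**Theorem 4.** For non-negative weights $a_o,a_i,b_o,b_i$ on $V$ and $q$ on $A^{\leftrightarrow}$,

$$\max\big[a_o(C_o)+a_i(C_i)+b_o(F_o)+b_i(F_i)+q(A')\big]=\min\; c\cdot(x+x_o+x_i+q).$$

The maximum is over marked reorientations. The minimum is over non-negative $x,x_o,x_i$ such that:

- $x+x_o+x_i+q$ is a circulation;
- $x_o$ out-covers $b_o$, and $x_i$ in-covers $b_i$;
- $x$ both out-covers $a_o$ and in-covers $a_i$.

Both optima can be found in strongly polynomial time. For integer weights there is an integer minimizer.

Taking $a_o=a_i=0$ and $q=0$, and absorbing $x$ into $x_o$, gives [3, Theorem 4.1].

*Proof.* Use a free vector $\pi$ and non-negative vectors $\eta_o,\eta_i,\zeta_o,\zeta_i$ on $V$. For each $e=uv\in A^{\leftrightarrow}$, put $s(e)=c(e)+\pi(u)-\pi(v)$ and require

$$\eta_o(u)\le s(e),\qquad \eta_i(v)\le s(e),\qquad \zeta_o(u)+\zeta_i(v)\le s(e).\tag{1}$$

The values of $s$ on an arc and its copy are non-negative and sum to 1. So in an integer solution, $s$ is the indicator of a dicut-equivalent reorientation. Then (1) says exactly that $\eta_o,\eta_i,\zeta_o,\zeta_i$ are the indicators of sets $F_o,F_i,C_o,C_i$ of a marked reorientation.

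Make the unimodular substitution

$$H=(\pi,\pi_F^+,\pi_F^-,\pi_C^+,\pi_C^-)=(\pi,\ \pi+\eta_i,\ \pi-\eta_o,\ \pi+\zeta_i,\ \pi-\zeta_o).\tag{2}$$

Every constraint, including non-negativity, now bounds a difference of two entries of $H$ by an integer. The system is therefore totally unimodular. Optimizing a linear function over it is dual to a minimum-cost flow problem, which is solvable in strongly polynomial time [10].

Write $q(A')=q\cdot s$, and give the three constraints in (1) the multipliers $x_o,x_i,x$. In the dual program, the free variables $\pi$ give the circulation condition, and the non-negative variables give the covering conditions. ∎

Call an integer solution $H$ *feasible*. Since all constraints are difference constraints, feasible vectors are closed under entrywise minimum $\wedge$, entrywise maximum $\vee$, and adding an integer to all entries. The flow algorithm also allows signed objectives and prescribed values of differences.

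## 3. Energy and heights

From now until Section 7, fix an instance of Theorem 1. Structures exist by Petersen's theorem.

Let $T$ be the dual triangulation of the sphere. It has no loops, but may have parallel edges. Call its vertices *sites*; they are the faces of $G$. Its triangles $\tau$ are the vertices of $G$ and carry the weights $\alpha_\tau,\beta_\tau$. Membership in $C$ and membership in $F$ are the *marks* of a site.

A triple $(M,C,F)$ is a structure exactly when every triangle satisfies this condition:

> (∗) Exactly one of its edges is in $M$, every marked corner is an end of that edge, and at most one corner is in $C$.

We use (∗) to define structures on any union of triangles.

The *energy* of a triangle is

$$\varepsilon(\tau)=\alpha_\tau(1-|C\cap\tau|)+\beta_\tau(2-|F\cap\tau|).$$

It is either $0$ or lies in $[1,3W]$. In the second case we call $\tau$ a *defect*. The quantity $a(C)+b(F)+\sum_\tau\varepsilon(\tau)$ depends only on the marks of the singular sites. Hence **an optimal structure has minimum total energy among structures with the same marks on $\Sigma$.**

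A *flat hexagon* $B_R$ is an embedded copy in $T$ of the ball of radius $R$ in the triangular lattice, all of whose sites, including the boundary sites, are regular. It has $6R^2$ triangles and $6R$ boundary edges.

### Heights

We use the height functions of Thurston [11]. Given a structure, a *height* on a triangle is an affine function whose corner values are three consecutive integers, with the two extreme values at the ends of the $M$-edge. It is unique up to the maps $z\mapsto\pm z+m$, $m\in\mathbb Z$. A height on a region is a continuous function that locally has this form in each triangle.

Given a proper colouring $\gamma$ of a triangle by $\{0,1,2\}$, there is a height congruent to $\gamma$ modulo 3 at the corners, unique up to multiples of 3. Its increment along an edge $uv$ is the integer $\omega(uv)$ determined by

$$\omega(uv)\equiv\gamma(v)-\gamma(u)\pmod 3,\qquad |\omega(uv)|=\begin{cases}2&uv\in M,\\1&uv\notin M.\end{cases}\tag{3}$$

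A height extends uniquely across an edge. It also extends consistently around a regular site: properly colour the unfolded wheel of six triangles and use (3). By continuation along paths, a height exists on every closed polygonal disc that avoids $\Sigma$. No global height exists if $G$ has odd faces.

A marked site is highest or lowest in each of its triangles. Consecutive triangles share an edge at the site, so it is a strict local maximum or minimum.

### Encoding by potentials

Consider a union of triangles with a proper colouring $\gamma$. Let $D$ be the orientation of its edges from the larger colour to the smaller.

Write $h=3\pi+\gamma$. Then $h$ differs by at most 2 along each edge exactly when $\pi(v)-\pi(u)\in\{0,1\}$ for each arc $uv$ of $D$. The resulting reorientation directs every edge downhill. Its sources and sinks are the local maxima and minima of $h$.

Thus structures with a height $h\equiv\gamma\pmod3$ correspond exactly to feasible vectors (2), with $C=C_o\cup C_i$ and $F=F_o\cup F_i$. Writing $[\cdot]$ for an indicator,

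$$[f\in C]=\pi_C^+(f)-\pi_C^-(f),\qquad [f\in F]=\pi_F^+(f)-\pi_F^-(f).$$

Also $[uv\in M]$ is an affine function of $\pi(v)-\pi(u)$. In particular, each $\varepsilon(\tau)$ is affine in $H$.

Let $\Gamma$ encode the *reference structure*: $h=\gamma$, $C$ is colour class 0, and $F$ is the union of colour classes 0 and 2. It has energy zero on every triangle. Its entries lie in $\{-1,0,1\}$, and its $\pi$-entries are zero.

The next lemma deletes levels from a height function.

**Lemma 5.** Let $H$ be feasible and let $J\subset\mathbb Z$ be finite. Define, entry by entry,

$$H^J=H-\sum_{j\in J}[H>\Gamma+j].$$

Then $H^J$ is feasible, and on every triangle its energy is at most that of $H$.

*Proof.* For one integer $j$, both of the vectors

$$H^{\{j\}}=\big(H\wedge(\Gamma+j)\big)\vee(H-1),\qquad \widetilde H=\big(H\vee(\Gamma+j)\big)\wedge(\Gamma+j+1)$$

are feasible. Their sum is $H+(\Gamma+j)$. Energy is affine, vanishes on $\Gamma+j$, and is non-negative on $\widetilde H$. This proves the claim for $\{j\}$.

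For general $J$, apply this step in decreasing order of $j$. A step at $j$ does not change the indicators $[H>\Gamma+j']$ for $j'<j$. ∎

Every entry of $H(f)$ is within 1 of $\pi(f)=\lfloor h(f)/3\rfloor$. Consequently:

> (∗∗) If $h(f)\ge3j+9$, level $j$ lowers all five entries at $f$. If $h(f)\le3j-9$, it lowers none.

## 4. Optimal structures have few defects

**Theorem 6.** There is $\mu=O(Wk^3)$ such that every optimal structure has at most $\mu R$ defects in every flat hexagon of radius $R$.

We first modify the structure outside the hexagon, at no cost, so that its boundary height is bounded. We then refill the inside.

Let $B$ be a flat hexagon. Colour it properly by $\gamma$, with a boundary site $z_0$ of colour 0. Let $\Omega$ be the closure of the complement of $B$ in the sphere. It is a closed disc with $\Sigma$ in its interior.

**Lemma 7.** There is an integer $K=O(k^3)$ with the following property. For every structure $X$ on $T$ there is a structure $X'$ on $\Omega$ such that:

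1. $X'$ and $X$ have the same marks on $\Sigma$;
2. $\varepsilon_{X'}(\tau)\le\varepsilon_X(\tau)$ for every triangle $\tau$ of $\Omega$;
3. the increments (3) of $X'$ along $\partial B$ are those of a function $g$ on $\partial B$, with $g\equiv\gamma\pmod 3$ at the sites and $|g|\le K$.

*Proof.*

**Step 1: cut along level curves.** In each triangle of $\Omega$, draw the two segments on which a height of $X$ lies in $\mathbb Z+\frac12$. They do not depend on the choice of height. They join into disjoint simple curves that avoid the sites. Ignore the closed curves. The others are *arcs* with both ends on $\partial B$, and they cut $\Omega$ into discs. Call such a disc *singular* if it contains a singular site.

Now cut $\Omega$ only along the arcs that bound singular discs. The resulting *pieces* are the singular discs, of which there are at most $k$, and further discs that we call *flat*. The pieces and the cutting arcs form a tree in which no two flat pieces are adjacent. Hence a flat piece has at most $k$ bounding arcs, and it meets $\partial B$ in at most $k$ segments.

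Call a flat piece *pendant* if it has just one bounding arc. Call a cutting arc *main* if it does not bound a pendant piece.

Delete the pendant pieces from the tree. Suppose $k'$ singular nodes and $p$ flat nodes remain. Each remaining flat node has degree at least 2, so $k'+p-1\ge2p$. Therefore there are at most $2k-2$ main arcs.

**Step 2: delete levels in flat pieces.** Fix a height $h_P$ on each flat piece $P$. It is constant on each bounding arc; call these constants the *boundary levels* of $P$.

The cutting arcs divide some triangles into convex fragments. An uncut triangle counts as one fragment. On each fragment of $P$, extend $h_P$ affinely to the whole triangle, obtaining three integer *corner values*.

Call a pair $(P,j)$, with $j\in\mathbb Z$, *admissible* if:

- $j$ lies between the least and greatest of the numbers $\lfloor z/3\rfloor$, inclusive, where $z$ ranges over the corner values of $P$; and
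- $|3j-\lambda|\ge13$ for every boundary level $\lambda$ of $P$.

For each $P$, the second condition excludes at most $9k$ integers.

Let $J$ be any set of admissible pairs, and put $J_P=\{j:(P,j)\in J\}$. Apply Lemma 5 with $J_P$ to the union of the uncut triangles of $P$, using the colouring $h_P\bmod3$. Leave all cut triangles and all triangles in singular discs unchanged.

These prescriptions agree. Indeed, two uncut triangles that share a site lie in the same piece. If an uncut triangle $\tau\subseteq P$ shares a site with a cut triangle, then all its corner values are within 4 of one boundary level. By (∗∗), all entries of $H$ on $\tau$ drop by the same amount, so its marks and its $M$-edge are unchanged.

We obtain a structure $X^J$ on $\Omega$ satisfying conclusions 1 and 2. It remains to choose $J$.

**Step 3: the effect on the boundary.** On each fragment of $P$, let $\theta_{P,j}$ interpolate affinely the indicators $[z\ge3j+3]$ of its corner values $z$. This defines a continuous function $P\to[0,1]$. For admissible $(P,j)$ it is constant on each fragment of a cut triangle, and on each bounding arc. Thus

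$$h_P^J=h_P-3\sum_{j\in J_P}\theta_{P,j}$$

is a height of $X^J$ on $P$, and it is constant on each bounding arc.

Parametrize $\partial B$ by $[0,L]$, starting and ending at $z_0$. Let $g^J$ be the piecewise linear function with $g^J(0)=0$ whose increments are given by (3) for $X^J$. Since $X$ has a height on $B$, we have $g^\varnothing(L)=0$.

On each boundary segment $I$ of a flat piece $P$,

$$g^J=\sigma_I h^J_P+\text{constant},\qquad \sigma_I\in\{1,-1\}.\tag{4}$$

The sign does not change at a site of $I$, because that site is regular and $\gamma$ extends around it. The sign is independent of $J$, because corner values change only by multiples of 3. On each boundary segment of a singular disc, $g^J-g^\varnothing$ is constant.

It follows that each pair $(P,j)\in J$ contributes a fixed summand to $g^J-g^\varnothing$. This summand varies only on the at most $k+1$ subintervals of $[0,L]$ lying in $P$, and by at most 3 on each. So its absolute value is at most $3(k+1)$. Its value at $L$ is $3\varphi(P,j)$, where $\varphi(P,j)$ is an integer with $|\varphi(P,j)|\le k+1$.

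**Step 4: delete all admissible levels.** Let $J_*$ be the set of all admissible pairs. A corner value $3m+r$ of $P$, with $r\in\{0,1,2\}$, becomes

$$3\big(m-|\{j:(P,j)\in J_*,\ j<m\}|\big)+r.$$

At most $9k$ integers in the relevant range are excluded. Hence the oscillation (maximum minus minimum) of $h_P^{J_*}$ is at most $27k+2$.

The ends of the main arcs divide $[0,L]$ into at most $4k$ intervals. Each interval lies either in one flat piece, or in the union of one singular disc and its pendant pieces. In the first case, (4) bounds the oscillation of $g^{J_*}$ by $27k+2$.

Consider the second case. In the interior of a boundary segment of the singular disc, $g^\varnothing$ takes no value in $\mathbb Z+\frac12$, since an arc would start there.

The two ends of the boundary segment of a pendant piece $P$ lie on one arc. By (4), $g^\varnothing$ has the same value at both ends, and so does $g^{J_*}$. Moreover, $h_P$ stays on one side of its boundary level along the whole inner side of that arc. So $g^\varnothing$ leaves a unit interval with half-integer ends when it enters $P$, and returns to the same unit interval when it leaves $P$.

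Consequently, on the part of our interval that lies in the singular disc, $g^\varnothing$ has oscillation at most 1 and $g^{J_*}-g^\varnothing$ is constant. Including the pendant pieces, the oscillation of $g^{J_*}$ is at most $1+2(27k+2)$. Summing over the intervals gives

$$|g^{J_*}|\le K_0:=4k(54k+5).$$

**Step 5: make the boundary height close up.** Put

$$m=\sum_{J_*}\varphi=g^{J_*}(L)/3,\qquad\text{so that } |m|\le K_0/3.$$

Choose an inclusion-minimal $J_0\subseteq J_*$ with $\sum_{J_0}\varphi=m$. Order its elements as in the one-dimensional Steinitz lemma: take a positive term when the current sum is below $m$, and a negative term when it is above $m$. Such a term always remains.

All partial sums lie between $\min(0,m)-(k+1)$ and $\max(0,m)+(k+1)$. They are distinct, since a block with sum zero could be removed. Thus $|J_0|\le|m|+2(k+1)$.

Take $J=J_*\setminus J_0$. Then $g^J(L)=0$, so $g^J$ is a function on $\partial B$. By Step 3,

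$$|g^J|\le K_0+3(k+1)|J_0|\le K:=(k+2)K_0+6(k+1)^2.$$

So $X'=X^J$ and $g=g^J$ have all the required properties. ∎

*Proof of Theorem 6.* Put $\mu=36W(K+6)$. Let $X$ be optimal and let $B=B_R$ be a flat hexagon. If $R<2K$, then $B$ has at most $12KR\le\mu R$ triangles. So assume $R\ge2K$, and take $X'$ and $g$ from Lemma 7.

We extend $g$ by the standard method of [11]. Let $e_0,e_1,e_2$ be the three unit lattice vectors that increase $\gamma$ by 1 modulo 3. They sum to zero. Give each step $e_i$ length 1 and each step $-e_i$ length 2, and let $d$ be the resulting directed distance in the lattice. Then $d(u,v)\equiv\gamma(v)-\gamma(u)\pmod3$, and $d$ is at least the graph distance.

We claim that

$$g(z')-g(z)\le d(z,z')\qquad\text{for all sites }z,z'\in\partial B.\tag{5}$$

Suppose first that $z$ and $z'$ lie on one side of $B$ or on two consecutive sides. The boundary path between them uses only steps $e_i$ and $-e_j$, for fixed $i\ne j$. Consider the linear form with value $-2$ on $e_j$ and value $1$ on the other two vectors. On every step it is at most the length, with equality on $e_i$ and $-e_j$. So this path is shortest, and (3) gives (5). Otherwise $d(z,z')\ge R\ge2K$, and (5) again holds.

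On $B$ define

$$h^+(v)=\min_{z\in\partial B}\big(g(z)+d(z,v)\big),\qquad h^-(v)=\max_{z\in\partial B}\big(g(z)-d(v,z)\big),$$

and let $h$ be the pointwise median of $h^-,\gamma,h^+$. Each of these functions is congruent to $\gamma$ and changes by at most 2 along an edge. By (5), $h^+=h^-=h=g$ on $\partial B$. So the edges on which $h$ changes by 2 extend the matching of $X'$ to $B$. Since $|g|\le K$, we have $h=\gamma$ at graph distance at least $K+2$ from $\partial B$.

Give the reference marks to the sites of $B$ at distance at least $K+3$ from $\partial B$. Leave all other sites of $B$ unmarked, erasing any marks on $\partial B$. Together with $X'$, this is a structure on $T$ with the same marks on $\Sigma$ as $X$.

It has at most $12R(K+3)$ defects in $B$. Erasing the boundary marks affects at most $36R$ triangles of $\Omega$. Its total energy is therefore at most

$$\sum_{\tau\subseteq\Omega}\varepsilon_X(\tau)+3W\cdot12R(K+6).$$

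By optimality, $\sum_{\tau\subseteq B}\varepsilon_X(\tau)\le\mu R$. Every defect has energy at least 1. ∎

## 5. A sweep of the sphere

Make each triangle of $T$ equilateral with side 1. The resulting surface is locally Euclidean outside $\Sigma$. Let $\delta$ be the distance to $\Sigma$ in this metric, and define the *layers*

$$\Lambda_t=\{\text{sites }v:\ t\le\delta(v)<t+1\},\qquad t=0,1,\dots,n.$$

The corners of any triangle lie in the union of two consecutive layers.

A *patch* is either a single site, or a flat hexagon $B_r$ with $r\ge2$ that lies in a concentric flat hexagon $B_{3r}$.

**Lemma 8.** Every layer is covered by $O(\kappa)$ patches.

*Proof.* A shortest path from a site to $\Sigma$ unfolds to a straight lattice segment. A regular site is determined by the singular end of this path, a triangle in which the path starts there, and the unfolded vector. So $|\Lambda_t|=O(\kappa)$ for $t<2000$. Assume $t\ge2000$.

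Write $\Delta(\rho)$ for the open Euclidean disc of radius $\rho$ about the origin. For $x\in\Lambda_t$, following straight lines from $x$ defines the exponential map $\psi_x$ on $\Delta(\delta(x))$. It is an orientation-preserving local isometry, its image avoids $\Sigma$, and it carries the triangular lattice to $T$.

*Reduction to $O(\kappa)$ small discs.* Divide the directions at the singular sites into $O(\kappa)$ sectors of angle at most $1/1000$. Assign each site of $\Lambda_t$ to the sector containing one of its shortest paths to $\Sigma$.

Let $x,x'$ be assigned to the same sector. Their singular site corresponds to a point $o$ on the boundary of $\Delta(\delta(x))$. A ray from $o$ at angle $\theta\le1/1000$ to the radius stays in this disc for length $2\delta(x)\cos\theta>t+1$. So the shortest path to $x'$ is the image of an initial part of such a ray. Its end is within $1+(t+1)/1000<t/500$ of the origin.

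It therefore suffices to cover $\Lambda_t\cap\psi(\Delta(t/500))$ by $O(1)$ patches, for each map $\psi=\psi_x$.

*Case 1: $\psi$ is injective on $\Delta(t/20)$.* The lattice hexagon of radius $\lceil t/400\rceil$ contains $\Delta(t/500)$, and the hexagon of three times that radius lies in $\Delta(t/20)$. One patch suffices.

*Case 2: $\psi(z)=\psi(z')$ for some distinct $z,z'\in\Delta(t/20)$.* There is an orientation-preserving Euclidean isometry $\iota$ with $\iota(z)=z'$ and $\psi\circ\iota=\psi$ near $z$. This identity extends to the convex set $\Delta(t)\cap\iota^{-1}\Delta(t)$.

The rotation angle of $\iota$ is a multiple of $60^\circ$. If it were non-zero, the centre of rotation would be within $|z-z'|$ of $z$, hence in $\Delta(t)$. Then $\psi$ would not be locally injective at that centre. So $\iota$ is translation by a vector $w$, which is a lattice vector because $\psi(w)=\psi(0)$.

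Choose the pair $z,z'$ with $\ell=|w|$ minimum. Then $\ell<t/10$, and $\psi$ is injective on every subset of $\Delta(t/20)$ of diameter less than $\ell$.

Use orthogonal coordinates $(\xi,y)$ with $w=(\ell,0)$. The map $\psi$ extends $w$-periodically to the strip $|y|\le t/500$, still avoiding $\Sigma$. Let $U$ be the set of lattice points of $\Delta(t/500)$ whose images lie in $\Lambda_t$.

We claim that $U$ has no three points $u_1,u_2,u_3$ whose $y$-coordinates satisfy $y_2-y_1>\ell+1$ and $y_3-y_2>\ell+1$. Otherwise, lift a shortest path from $\psi(u_2)$ to $\Sigma$. Before it ends, it must reach the line $y=y_i$ for $i=1$ or $3$, at some point $u$. It has then travelled more than $\ell+1$, so $\delta(\psi(u))<t-\ell$. But by periodicity, $\psi(u)$ is within $\ell$ of $\psi(u_i)\in\Lambda_t$. This is a contradiction.

So the $y$-coordinates of $U$ lie in two intervals of length $\ell+1$. Translate the points of $U$ by multiples of $w$ so that $|\xi|\le\ell/2$. They keep their images and stay in $\Delta(t/500)$. They now lie in two rectangles of size $\ell\times(\ell+1)$.

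If $\ell<40$, there are $O(1)$ such points, and we use single sites. Otherwise put $r=\lfloor\ell/20\rfloor$, and take a maximal subset of the points with pairwise lattice distances greater than $r$. It has $O(1)$ members, and the hexagons of radius $r$ about them cover all the points. The concentric hexagons of radius $3r$ have diameter $6r<\ell$ and lie in $\Delta(t/500+3t/200)\subset\Delta(t/20)$. So $\psi$ embeds them, and we obtain $O(1)$ patches. ∎

The layers can be computed in polynomial time. From each site, trace through $T$ the straight segments given by the $O(n^2)$ lattice vectors of length at most $n$, stopping at singular sites. This finds the integer $\delta(v)^2$.

There are $O(n^2)$ patches, and they can be recognized by unfolding. A smallest cover of each layer can therefore be found by exhaustive search in time $n^{O(\kappa)}$.

## 6. Proof of Theorem 1

List all indicators $[e\in M]$, $[f\in C]$ and $[f\in F]$ as $\chi_1,\dots,\chi_N$, where $N=O(n)$. Let $Q$ be a common denominator of the face weights, and put

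$$\Phi=Q\,\big(a(C)+b(F)\big)-\sum_{i=1}^N2^{-i}\chi_i.$$

Distinct structures have distinct values of $\Phi$. Its maximizer $X^*$ is the lexicographically first optimal structure. In particular, in $X^*$ no regular site is in $C$ if $\alpha\equiv0$, and no regular site is in $F$ if $\beta\equiv0$.

The *state* of a site consists of its marks and its set of incident $M$-edges.

**Lemma 9.** For every patch one can compute a list of $n^{O(W\kappa^3)}$ assignments of states to its sites, one of which is the assignment given by $X^*$. Each entry takes polynomial time.

*Proof.* For a single site, list all its at most $2^{\kappa+8}$ states.

Now let the patch be $B_r\subset B_{3r}$, and colour $B_{3r}$ properly. By Theorem 6, $X^*$ has at most $3\mu r$ defects in $B_{3r}$. Each triangle meets at most two of the rings $\partial B_s$ with $r\le s\le2r$. So one of these rings meets at most $6\mu$ defects.

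Call a site on that ring *calm* if none of its six triangles is a defect. At most $18\mu$ sites are not calm. The calm sites form at most $18\mu+1$ consecutive runs.

We claim that there are at most nine possibilities for the states on a given run. The triangles at the sites of the run are connected through shared edges, and all have energy zero.

- If $\alpha\not\equiv0$, each such triangle has exactly one corner in $C$. In two triangles sharing an edge these corners have the same colour. So one colour determines $C$ along the run.
- If $\beta\not\equiv0$, each such triangle has exactly one corner outside $F$, and one colour again determines $F$. It also determines $M$, because the $M$-edge joins the two corners in $F$.
- If $\beta\equiv0$, the $M$-edge of each such triangle is incident with its corner $f\in C$. The neighbours of $f$ lie in $B_{2r+2}\subseteq B_{3r}$, so they are regular and unmarked. Exchanging the matching and non-matching edges at $f$ therefore gives another optimal structure. By the tie-breaking rule, the first of these six edges in our list is not in $M$. This determines $M$ at $f$.

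This proves the claim.

Enumerate $s$, the non-calm sites, their states, and the colours of each run. This gives $n^{O(\mu)}$ assignments of states to rings, including a correct one.

For each assignment, maximize the terms of $\Phi$ belonging to $B_s$, over all structures on $B_s$ that agree with it. By Section 3, this is a linear optimization over feasible vectors $H$ with some differences prescribed. By Section 2 it is one minimum-cost flow computation. Discard infeasible assignments, and record each resulting set of states on $B_r$.

For the correct ring assignment, every feasible filling combines with $X^*$ outside $B_s$ to give a structure on $T$. Since $X^*$ is the unique maximizer of $\Phi$, the computed filling is its restriction. ∎

Cover each layer by $O(\kappa)$ patches. Form *candidates* for the layer by choosing one list entry for each patch, requiring agreement on overlaps, and restricting to the layer. There are $n^{O(W\kappa^4)}$ candidates, and the restriction of $X^*$ is one of them.

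Call candidates for $\Lambda_t$ and $\Lambda_{t+1}$ *compatible* if, within $\Lambda_t\cup\Lambda_{t+1}$, the two ends of every edge agree on its membership in $M$ and every triangle satisfies (∗). Every triangle lies in two consecutive layers. Hence each sequence of consecutively compatible candidates defines a structure on $T$, and $X^*$ arises in this way.

Assign each edge term of $\Phi$ to one end of that edge. Then $\Phi$ is a sum of terms depending on single layers. A longest-path computation in the layered compatibility graph finds $X^*$ within the stated time. ∎

## 7. Proof of Theorem 3

Maximum independent set is NP-hard on 2-connected cubic planar graphs [9, Theorem 4.1]. Given such a graph $P$, fix a plane embedding and orient its edges arbitrarily.

Replace each vertex $u$ by a cycle $O_u$ bounding a face. The cycle consists of one block of consecutive vertices for each edge at $u$, in the cyclic order of these edges. An edge directed from $u$ to $v$ has a block $p_1p_2p_3p_4$ on $O_u$ and a block $q_1q_2$ on $O_v$.

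For this edge, add a vertex $x_1$ adjacent to $p_1,p_2$ and a vertex $x_2$ adjacent to $p_3,p_4$. For $i=1,2$, join $x_i$ to $q_i$ by a *link*. A link consists of a copy of $K_4$ with one edge $s_ir_i$ removed, together with the *end edges* $x_is_i$ and $r_iq_i$. Number $q_1,q_2$ so that the two links do not cross.

The resulting plane graph $G$ is simple, cubic and 2-connected, and has linear size. Each of its faces is some $O_u$, is a triangle, or runs along a link.

By parity, a perfect matching contains both end edges of a link or neither. On a face running along the link, these are the first and fourth of four consecutive edges, so the face cannot alternate. Hence only the faces $O_u$ can alternate.

Suppose $O_u$ alternates and $uv$ is directed from $u$ to $v$. Then $x_1$ must be matched to $s_1$. So $r_1q_1$ is in the matching, and $O_v$ does not alternate. Thus every Fries set corresponds to an independent set of $P$.

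Conversely, let $I$ be independent in $P$. For each edge directed from $u$ to $v$, choose matching edges as follows.

- If $u\in I$, take $p_1p_2$ and $p_3p_4$. In each link take both end edges and the edge joining its two remaining vertices.
- If $u\notin I$, take $x_1p_1$, $p_2p_3$, $x_2p_4$ and $q_1q_2$. Match the four inner vertices of each link among themselves.

This is a perfect matching of $G$. For $w\in I$, every block of $O_w$ is matched along $O_w$, so $O_w$ alternates. These faces are pairwise disjoint. Therefore $\mathrm{Cl}(G)$ and $\mathrm{Fr}(G)$ both equal the independence number of $P$. ∎
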